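# A short proof of the Lovejoy–Osburn–Storzer identities at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovejoy, Osburn and Storzer showed that ten families of $q$-multisums, evaluated at roots of unity, are limiting values of Eichler integrals. Their theorem contains identities of Lawrence–Zagier and Hikami and settles conjectures of Hikami. We derive all ten families from one summation formula, obtained by telescoping the $q$-Pascal rule. The proof is self-contained, uses no Gauss sums, and makes no case distinction on the order of the root of unity. We also correct two misprints in the original statement.

## 1. Introduction

### The theorem

Let $(x)_n=\prod_{j=0}^{n-1}(1-xq^j)$, and put $1/(q)_n=0$ for $n<0$. The Gaussian polynomial ${n\brack k}=(q)_n/((q)_k(q)_{n-k})$ is taken to be zero unless $k$ is an integer with $0\le k\le n$. Sums without a stated range run over $\mathbb Z$.

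Fix coprime integers $M$ and $N\ge1$. For real $x$ and $\tau$ in the upper half-plane, write
$$q^x=e^{2\pi i\tau x},\qquad \zeta^x=e^{2\pi i Mx/N}.$$
Limits $\tau\to M/N$ are vertical, as usual, although the proof allows any non-tangential approach.

Let $\gcd(s,6)=1$ and $0<\ell<s$. Define $\chi(n)=-\epsilon_1\epsilon_2\epsilon_3$ if
$$n\equiv s(6+3\epsilon_1+2\epsilon_2)+6\epsilon_3\ell\pmod{12s},\qquad \epsilon_1,\epsilon_2,\epsilon_3\in\{\pm1\},$$
and $\chi(n)=0$ otherwise. The Eichler integral is
$$\widetilde\Phi_{s,\ell}(\tau)=\widetilde\Phi^{(1,1,\ell)}_{(2,3,s)}(\tau)=\sum_{n\ge0}\chi(n)\,q^{n^2/(24s)}.$$

Fix $p\ge1$. For $a\in\{0,1\}$ put
$$A_a(n)=\sum_{n=n_p\ge\cdots\ge n_1\ge0}\ \prod_{j=1}^{p-1}q^{n_j(n_j+a)}{n_{j+1}\brack n_j}.$$
The ten multisums are $H_p^{(\nu)}(q)=\sum_{n\ge0}h_\nu(n)$, with $h_\nu$ given below. At $q=\zeta$ all terms with $n\ge N$ vanish.

| $\nu$ | $h_\nu(n)$ | $s$ | $\ell$ | $\gamma$ |
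|---|---|---|---|---|
| 1 | $q^n(q^{n+1})_{n+1}A_1(n)$ | $6p-1$ | $1$ | $-(6p+5)^2/(24s)$ |
| 2 | $q^n(q^n)_nA_0(n)$ | $6p-1$ | $p$ | $-1/(24s)$ |
| 3 | $q^{2n}(q^{n+1})_nA_1(n)$ | $6p-1$ | $2p-1$ | $-1-(6p-5)^2/(24s)$ |
| 4 | $q^n(q^{n+1})_nA_1(n)$ | $6p-1$ | $2p$ | $-(6p+1)^2/(24s)$ |
| 5 | $q^n(q^{n+1})_nA_0(n)$ | $6p-1$ | $3p-1$ | $p-1-(12p-5)^2/(24s)$ |
| 6 | $q^{-n^2}(q^{n+1})_nA_1(n)$ | $6p+1$ | $2p$ | $-(6p-1)^2/(24s)$ |
| 7 | $q^{-n^2-n}(q^{n+1})_nA_1(n)$ | $6p+1$ | $2p+1$ | $1-(6p+5)^2/(24s)$ |
| 8 | $q^{-n^2-2n}(q^{n+1})_{n+1}A_1(n)$ | $6p+1$ | $1$ | $1-(6p-5)^2/(24s)$ |
| 9 | $q^{-n^2-n}(q^{n+1})_nA_0(n)$ | $6p+1$ | $3p$ | $p-(12p-1)^2/(24s)$ |
| 10 | $q^{-n^2}(q^n)_nA_0(n)$ | $6p+1$ | $p$ | $-1/(24s)$ |

**Theorem 1** ([LOS, Theorem 1.2]). *For every row of the table, every $p\ge1$ and all coprime $M,N$,*
$$H_p^{(\nu)}(\zeta)=\kappa-\frac12\lim_{\tau\to M/N}q^{\gamma}\,\widetilde\Phi_{s,\ell}(\tau).$$
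*Here $\kappa=-\zeta^{-1}$ if $\nu=p=1$, $\kappa=1$ if $\nu=10$, and $\kappa=0$ otherwise.*

**Two corrections.** This statement differs from the one printed in [LOS] in two places. Both changes are forced by the other rows.

- For $\nu=9$, the printed exponent is $\gamma-1$. But $H_1^{(9)}=H_1^{(7)}$ by definition, and this series equals $1$ at $q=-1$. So the right sides for $\nu=7$ and $\nu=9$ cannot differ by a factor $\zeta$ when $p=1$.
- For $\nu=10$, the constant $\kappa=1$ is omitted. But shifting the summation index gives $H_1^{(10)}=1+q^{-1}H_1^{(8)}$, so row 8 requires it.

### Previous work

The case $\nu=2$, $p=1$ is the theorem of Lawrence and Zagier [LZ] on the Poincaré sphere, expressed through Habiro's unified invariant [Ha]. Hikami [Hi] proved the cases $\nu=1,8$ with $M=1$ using quantum invariants of Brieskorn spheres, and conjectured several others. Matsusaka [M] studied the families $\nu\le5$ inside the unit disc.

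To my knowledge, the only previous proof of the whole theorem is that of [LOS]. It uses the Bailey lemma, the Bailey lattice and ten Bailey pairs to turn the multisums into finite sums. A separate induction for each family converts these into incomplete Gauss sums. Relations among sixteen such sums, treated according to $N\bmod 6$, then match the result with a known formula for the limit.

### What is new

The contribution of this paper is the proof. Its main step is Proposition 3, a summation formula valid for *every* sequence $g$ with $g(k+N)=-g(k)$. This formula produces the limit directly, so the ten inductions, the Gauss sum relations and the formula for the limit are not needed. The ten Bailey pairs give way to one classical iteration (Lemma 4). The cases $s=6p-1$ and $s=6p+1$ use the same formula, at $\zeta$ and at $\zeta^{-1}$.

We assume only the following textbook facts [A1, §3.3]:
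$$ {L\brack k}={L\brack L-k},\qquad {L\brack k}_{1/q}=q^{-k(L-k)}{L\brack k}_q, \tag{1}$$
$$ {L+1\brack k}={L\brack k-1}+q^k{L\brack k}={L\brack k}+q^{L+1-k}{L\brack k-1}, \tag{2}$$
$$ (x)_L=\sum_k(-x)^kq^{\binom k2}{L\brack k}, \tag{3}$$
$$ \frac1{(q)_u(q)_v}=\sum_{r\ge0}\frac{q^{(u-r)(v-r)}}{(q)_r(q)_{u-r}(q)_{v-r}}. \tag{4}$$
The last is the limit $w\to\infty$ of the $q$-Vandermonde sum ${v+w\brack u}=\sum_r q^{(u-r)(v-r)}{v\brack r}{w\brack u-r}$.

## 2. A summation formula at roots of unity

In this section Gaussian polynomials are evaluated at $\zeta$. Put
$$B_L(j)={L\brack (L+j)/2},\qquad K(j)=\sum_{L=0}^{2N-1}\zeta^{L/2}B_L(j).$$
These are even, finitely supported functions of $j\in\mathbb Z$, and $B_0$ is the indicator function of $\{0\}$.

At $q=\zeta$ we have $(x)_N=1-x^N$ and $(x)_{2N}=(1-x^N)^2$. Comparing coefficients in (3) gives
$$(-1)^N\zeta^{\binom N2}=-1,\qquad B_{2N}(j)=B_0(j-2N)+2B_0(j)+B_0(j+2N). \tag{5}$$

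Let $\psi(j)=0,1,1,0,-1,-1$ for $j\equiv0,1,2,3,4,5\pmod 6$. Thus $\psi$ is odd and $\psi(j+3)=-\psi(j)$. Put
$$E(j)=\psi(|j|)\,\zeta^{-(j^2+2)/6}.$$

**Lemma 2.** *For all $j\in\mathbb Z$,*
$$2K(j)=E(j-2N)+E(j)+E(j+2N).$$

For even $j$, Tauraso [T, Corollary 4.3] evaluated $K(j)$ in a different form, using a related recurrence and computer algebra. Treating both parities together makes the proof short, and the three-term form is what will produce the limit.

*Proof.* Pascal's rule (2) gives the first equation below. The second follows from it on replacing $j$ by $1-j$ and using evenness:
$$\begin{aligned}
B_{L+1}(j)&=B_L(j-1)+\zeta^{(L+1+j)/2}B_L(j+1),\\
B_{L+1}(j-1)&=B_L(j)+\zeta^{(L+2-j)/2}B_L(j-2).
\end{aligned}$$
Define $C_L(j)=B_L(j)+B_L(j-1)$ and
$$(Df)(j)=\zeta^{(j+1)/2}f(j+1)+\zeta^{(2-j)/2}f(j-2).$$
The sum of the two equations is $\zeta^{L/2}DB_L=C_{L+1}-C_L$. Summing over $0\le L<2N$ and using (5), we get
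$$(DK)(j)=C_{2N}(j)-C_0(j)=C_0(j-2N)+C_0(j)+C_0(j+2N).$$

Let $\psi_+(j)=\psi(j)$ for $j>0$ and $\psi_+(j)=0$ otherwise, and put $R(j)=\psi_+(j)\zeta^{-(j^2+2)/6}$. Then
$$(DR)(j)=\zeta^{-j(j-1)/6}\bigl(\psi_+(j+1)+\psi_+(j-2)\bigr)=C_0(j),$$
because the bracket is $1$ for $j=0,1$ and is $0$ otherwise.

The operator $D$ commutes with translation by $2N$. It is also injective on functions that vanish for all sufficiently negative $j$: if $j_0$ is least with $f(j_0)\neq0$, then $(Df)(j_0-1)\ne0$. Hence
$$K(j)=R(j-2N)+R(j)+R(j+2N).$$
Add the same identity at $-j$, and use $K(-j)=K(j)$ and $R(j)+R(-j)=E(j)$. ∎

For $\sigma\in\{\pm1\}$ and $\delta\in\{0,1\}$, define
$$w(n)=\begin{cases}n,&\sigma=-1,\\-n(n+1+\delta),&\sigma=+1,\end{cases}
\qquad
\lambda(k)=\frac{\sigma-3}{6}\,k(k-\delta)+\frac{\sigma(1+2\delta)}3 .$$

**Proposition 3.** *Let $g:\mathbb Z\to\mathbb C$ satisfy $g(k+N)=-g(k)$, and let $x_0\in\mathbb R$. Then*
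$$\sum_{n=0}^{N-1}\zeta^{w(n)}\sum_k g(k){2n+\delta\brack n+k}
=-\frac12\lim_{t\to0}\sum_k\psi(|2k-\delta|)\,g(k)\,\zeta^{\lambda(k)}e^{-t(k+x_0)^2},$$
*where $t\to0$ in any sector $|\arg t|\le\theta<\pi/2$.*

*Proof.* First let $\sigma=-1$, and put
$$f(k)=\zeta^{-\delta/2}g(k)K(2k-\delta),\qquad c(k)=\zeta^{-\delta/2}g(k)E(2k-\delta).$$
The left side of the proposition is the finite sum $\sum_k f(k)$. The sequence $c$ is bounded, and $c(k)=\psi(|2k-\delta|)g(k)\zeta^{\lambda(k)}$. Lemma 2 and the hypothesis on $g$ give
$$2f(k)=c(k)-c(k-N)-c(k+N).$$
Multiply by $\phi(k)$, where $\phi(x)=e^{-t(x+x_0)^2}$, and sum over $k$:
$$2\sum_kf(k)\phi(k)=-\sum_kc(k)\phi(k)-\sum_kc(k)\bigl(\phi(k+N)-2\phi(k)+\phi(k-N)\bigr).$$
As $t\to0$, the left side tends to $2\sum_k f(k)$. The second difference of $\phi$ has modulus at most $N\int_{k-N}^{k+N}|\phi''|$. So the last sum has modulus at most
$$2N^2\sup|c|\int_{\mathbb R}|\phi''(x)|\,dx=O(|t|^{1/2}),$$
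by the substitution $x+x_0=y/|t|^{1/2}$. This proves the case $\sigma=-1$.

For $\sigma=+1$, apply the case just proved with $-M$ in place of $M$, to the sequence $g(k)\zeta^{-k(k-\delta)}$. This sequence also changes sign under $k\mapsto k+N$. By (1),
$${2n+\delta\brack n+k}_{1/\zeta}=\zeta^{k(k-\delta)-n(n+\delta)}{2n+\delta\brack n+k}_\zeta,$$
so the left side is the required one. The exponent of $\zeta$ on the right becomes
$$\tfrac23k(k-\delta)+\tfrac13(1+2\delta)-k(k-\delta),$$
which is $\lambda(k)$ for $\sigma=+1$. ∎

## 3. The summands

In this section $q$ is an indeterminate. For $b\in\mathbb Z$, $n\ge0$ and $\delta\in\{0,1\}$, put
$$S_b(2n+\delta)=\sum_k(-1)^kq^{(2p+1)\binom k2+bk}{2n+\delta\brack n+k}.$$
The following polynomial identities are known in equivalent forms; see [M, §2.2], which builds on [Hi]. We prove them by the classical iteration of Bressoud [B], Andrews [A2] and Paule [P], which is the simplest Bailey chain.

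**Lemma 4.** *For $n\ge0$,*
$$S_p(2n)=(q^{n+1})_nA_0(n),\qquad S_1(2n+1)=(q^{n+1})_{n+1}A_1(n), \tag{6}$$
$$S_1(2n)=(q^{n+1})_nA_1(n),\qquad S_0(2n)=q^n(q^{n+1})_nA_1(n), \tag{7}$$
$$S_p(2n+1)=(q^{n+1})_{n+1}A_0(n+1). \tag{8}$$

*Proof.* Fix $a\in\{0,1\}$. For $j\ge0$ let
$$\beta_j(n)=\sum_k\frac{(-1)^kq^{jk(k-a)+\binom{k+a}2}}{(q)_{n+k}(q)_{n+a-k}}.$$
By (3), with summation index $n+k$,
$$(q)_{2n+a}\,\beta_0(n)=(-1)^nq^{\binom{a-n}2}(q^{a-n})_{2n+a}.$$
Thus $\beta_0(0)=1$, and $\beta_0(n)=0$ for $n\geq1$. Next, (4) with $u=n+k$, $v=n+a-k$ and $r=n-m$ reads
$$\frac{q^{k(k-a)}}{(q)_{n+k}(q)_{n+a-k}}=\sum_{m=0}^n\frac{q^{m(m+a)}}{(q)_{n-m}(q)_{m+k}(q)_{m+a-k}}.$$
Therefore
$$(q)_n\beta_{j+1}(n)=\sum_{m=0}^nq^{m(m+a)}{n\brack m}(q)_m\beta_j(m).$$
This gives $(q)_n\beta_1(n)=1$ and, by iteration, $(q)_n\beta_p(n)=A_a(n)$. Multiplying by $(q^{n+1})_{n+a}$ proves (6).

The remaining identities follow from two recurrences:
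$$S_b(2n+1)=S_b(2n)-q^{n+b}S_{1-b}(2n), \tag{9}$$
$$S_b(2n+2)=S_b(2n+1)+q^{n+1}S_{2p-b}(2n+1). \tag{10}$$
To obtain them, insert the following forms of (2) into the definition of $S_b$:
$$\begin{aligned}
{2n+1\brack n+k}&={2n\brack n+k}+q^{n+1-k}{2n\brack n+1-k},\\
{2n+2\brack n+1+k}&={2n+1\brack n+k}+q^{n+1+k}{2n+1\brack n-k}.
\end{aligned}$$
In the sums coming from the last terms, substitute $k\mapsto1-k$ and $k\mapsto-k$, respectively.

The substitution $k\mapsto1-k$ also shows that $S_0(2n+1)=0$. So (9) with $b=0$ gives $S_0(2n)=q^nS_1(2n)$. Then (9) with $b=1$ gives $S_1(2n+1)=(1-q^{2n+1})S_1(2n)$. Together with (6), this proves (7).

Finally, (10) with $b=p$ gives $S_p(2n+2)=(1+q^{n+1})S_p(2n+1)$. Since $(q^{n+2})_{n+1}=(1+q^{n+1})(q^{n+1})_{n+1}$, identity (8) follows from (6). ∎

## 4. Proof of Theorem 1

Let $\sigma\in\{\pm1\}$, $s=6p+\sigma$, $\delta\in\{0,1\}$ and $\delta\le b\le p$. Put
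$$Z=\sum_{n=0}^{N-1}\zeta^{w(n)}\,S_b(2n+\delta)\big|_{q=\zeta}.$$
Lemma 4 identifies $Z$ term by term as follows, where $H^{(\nu)}$ means $H^{(\nu)}_p(\zeta)$.

| $(\delta,b)$ | $(0,0)$ | $(0,1)$ | $(0,p)$ | $(1,1)$ | $(1,p)$ |
|---|---|---|---|---|---|
| $\sigma=-1$ | $H^{(3)}$ | $H^{(4)}$ | $H^{(5)}$ | $H^{(1)}$ | $\zeta^{-1}(H^{(2)}-1)$ |
| $\sigma=+1$ | $H^{(6)}$ | $H^{(7)}$ | $H^{(9)}$ | $H^{(8)}$ | $\zeta\,(H^{(10)}-1)$ |

By (5), the sequence
$$g(k)=(-1)^k\zeta^{(2p+1)\binom k2+bk}$$
satisfies $g(k+N)=-g(k)$. So Proposition 3 evaluates $Z$, and it remains to recognise the answer.

**The Eichler integral as a bilateral sum.** Let $\chi_{12}(u)$ be $1$ for $u\equiv\pm1\pmod{12}$, $-1$ for $u\equiv\pm5\pmod{12}$, and $0$ otherwise. Since $\chi_{12}(6+3\epsilon_1+2\epsilon_2)=\epsilon_1\epsilon_2$, we have $\chi(su+6\epsilon_3\ell)=-\epsilon_3\chi_{12}(u)$. Replacing $u$ by $-u$ in the terms with $\epsilon_3=-1$ gives
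$$\widetilde\Phi_{s,\ell}(\tau)=-\sum_u\operatorname{sgn}(su+6\ell)\,\chi_{12}(u)\,q^{(su+6\ell)^2/(24s)}. \tag{11}$$

**Completing the square.** Define $u,\ell,\rho,d$ by
$$\begin{array}{lllll}
\delta=0:\quad& u=2k-3,\quad&\ell=b+2p+\frac{\sigma-1}2,\quad&\rho=6b-6p-3,\quad&d=\ell-2p,\\[2pt]
\delta=1:& u=2k-1,&\ell=b,&\rho=6b,&d=\sigma.
\end{array}$$
In both cases
$$su+6\ell=s(2k-\delta)+\rho,\qquad (-1)^k\psi(2k-\delta)=-\chi_{12}(u).$$
The second identity is checked at $k=0,1,2$, which suffices because both sides change sign under $k\mapsto k+3$.

The total exponent of $\zeta$ on the right side of Proposition 3 is
$$Q(k)=(2p+1)\binom k2+bk+\lambda(k)=\frac{sk(k-\delta)+\rho k}6+\frac{\sigma(1+2\delta)}3.$$
This differs from $(su+6\ell)^2/(24s)$ by a constant. At $k=1-\delta$ we have $u=-1$ and $Q(k)=d$. Hence
$$Q(k)=\frac{(su+6\ell)^2}{24s}+\mu,\qquad\text{where}\quad \mu=d-\frac{(6\ell-s)^2}{24s}.$$
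Choose $x_0$ so that $su+6\ell=2s(k+x_0)$, and take $t=-\pi i s(\tau-M/N)/3$. Since $\psi$ is odd, Proposition 3 becomes
$$Z=\frac{\zeta^{\mu}}2\lim_{\tau\to M/N}\sum_k\operatorname{sgn}(2k-\delta)\,\chi_{12}(u)\,q^{(su+6\ell)^2/(24s)}. \tag{12}$$

**Comparing signs.** As $k$ runs over $\mathbb Z$, $u$ runs over the odd integers. So the sums in (11) and (12) can differ only where $2k-\delta$ and $s(2k-\delta)+\rho$ have different signs.

- If $\delta=0$, then $|\rho|\le6p+3<2s$, so the signs agree for $k\ne0$. The term $k=0$ vanishes because $\chi_{12}(-3)=0$.
- If $\delta=1$ and $(\sigma,b)\ne(-1,p)$, then $0<\rho<s$, so the signs always agree.
- If $\delta=1$ and $(\sigma,b)=(-1,p)$, then $\rho=s+1$. Only $k=0$ is affected, with sign $-1$ in (12) and $+1$ in (11). The difference contributes $-\zeta^{Q(0)}=-\zeta^{-1}$ to $Z$.

We conclude that
$$Z=-\frac12\lim_{\tau\to M/N}q^{\mu}\,\widetilde\Phi_{s,\ell}(\tau)-
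\begin{cases}\zeta^{-1},&(\sigma,\delta,b)=(-1,1,p),\\0,&\text{otherwise.}\end{cases} \tag{13}$$

**Reading off the ten rows.** For $\delta=0$ and $b=0,1,p$, the values of $\ell$ are $2p-1,\,2p,\,3p-1$ when $\sigma=-1$, and $2p,\,2p+1,\,3p$ when $\sigma=+1$. In each case $\mu=\ell-2p-(6\ell-s)^2/(24s)$ is the listed $\gamma$. This proves rows 3, 4, 5, 6, 7 and 9.

For $(\delta,b)=(1,1)$ we have $\ell=1$. If $\sigma=+1$, then $\mu=1-(6p-5)^2/(24s)$, which is row 8. If $\sigma=-1$, then
$$\mu=-1-\frac{(6p-7)^2}{24s}=-\frac{(6p+5)^2}{24s},$$
and the extra term in (13) occurs exactly when $p=1$. This is row 1.

For $(\delta,b)=(1,p)$ we have $\ell=p$ and $\mu=\sigma-1/(24s)$, and the multisum equals $1+\zeta^{-\sigma}Z$. If $\sigma=-1$, the extra term in (13) cancels the $1$, which gives row 2. If $\sigma=+1$, the $1$ remains, which gives row 10. ∎

## References

[A1] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

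[A2] G. E. Andrews, Multiple series Rogers–Ramanujan type identities, *Pacific J. Math.* 114 (1984), 267–283.

[B] D. M. Bressoud, An easy proof of the Rogers–Ramanujan identities, *J. Number Theory* 16 (1983), 235–241.

[Ha] K. Habiro, A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres, *Invent. Math.* 171 (2008), 1–81.

[Hi] K. Hikami, Hecke type formula for unified Witten–Reshetikhin–Turaev invariants as higher-order mock theta functions, *Int. Math. Res. Not.* (2007).

[LZ] R. Lawrence and D. Zagier, Modular forms and quantum invariants of 3-manifolds, *Asian J. Math.* 3 (1999), 93–107.

[LOS] J. Lovejoy, R. Osburn and M. Storzer, Bailey pairs, Eichler integrals and unified Witten–Reshetikhin–Turaev invariants, arXiv:2605.15740.

[M] T. Matsusaka, Hikami's observations on unified WRT invariants and false theta functions, arXiv:2212.06337.

[P] P. Paule, On identities of the Rogers–Ramanujan type, *J. Math. Anal. Appl.* 107 (1985), 255–284.

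[T] R. Tauraso, $q$-Analogs of some congruences involving Catalan numbers, *Adv. in Appl. Math.* 48 (2012), 603–614; arXiv:0905.3816.
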